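\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{thm}

\newcommand{\bG}{\mathbb G}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Finite subgroup schemes, counter machines, and cohomology]{Finite subgroup schemes, counter machines, and rational cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{20G10, 20G15, 14L15, 03D35}

\keywords{rational cohomology, unipotent groups, Frobenius kernels, detection, undecidability}

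\begin{abstract}
The rational cohomology of a connected reductive group in characteristic $p>0$ is detected on finite subgroup schemes and can be computed by finite dimensional linear algebra. We show for every $p$ that both properties fail for general linear algebraic groups. We exhibit a connected unipotent group $U$ of dimension $10$ with a non-zero class in $H^4(U,k)$ which vanishes on every finite subgroup scheme and on the discrete group $U(k)$. We then construct a connected unipotent group over $\bF_p$ for which no algorithm decides whether a $5$-cocycle is a coboundary. Finally, we construct a disconnected solvable group $G$ and finite dimensional rational $G$-modules $M,N$ such that the set of $n$ with $H^2(G,M\otimes N^{(n)})\neq 0$ is not recursive.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology algebra of the additive group $\bG_a$ in characteristic $p>0$ has infinitely many generators, and the Frobenius map shifts them along. A central extension imposes a quadratic relation on such generators together with all shifts of that relation. We use this simple mechanism to settle two basic problems about the rational cohomology of a linear algebraic group $G$. The \emph{detection problem} asks whether a non-zero class, with finite dimensional coefficients, must remain non-zero on some finite subgroup scheme of $G$. The \emph{decision problem} asks whether an algorithm can tell if a given class, or a given cohomology group, is zero. Both answers are negative for every $p$.

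For the groups most often studied, both answers are positive. Let $G$ be connected and reductive and let $M$ be a finite dimensional rational $G$-module. Then $H^n(G,M)$ is the inverse limit of the cohomology groups $H^n(G_{(r)},M)$ of the Frobenius kernels, by work of Cline, Parshall and Scott \cite{CPS80}, Friedlander and Parshall \cite{FP}, and van der Kallen \cite{vdK}. For split semisimple $G$, it also embeds in $H^n(G(\bF_q),M)$ for large $q$, by \cite{CPSK} and the injectivity of Frobenius twisting \cite{CPS83}. Moreover, it can be computed over a finite dimensional sub-coalgebra of $k[G]$, as shown by Donkin \cite{Don}. In characteristic $0$, the cohomology of a unipotent group is that of its Lie algebra \cite{Ho}, and so is computable as well.

The closest earlier result for unipotent groups in characteristic $p$ is due to Friedlander \cite{F19}. He proves for $p>2$ that $H^*(V,k)\to\varprojlim_r H^*(V_{(r)},k)$ is injective whenever $V$ is a torus-stable subquotient of the unipotent radical of a Borel subgroup of a simple group. For such $V$, the torus splits the Hochschild complex into pieces which are finite dimensional in each degree. Without a torus, it is not hard to find classes missed by Frobenius kernels, and other classes missed by finite groups of points (Example \ref{easy}). The substance of the detection problem is whether all finite subgroup schemes together suffice. We know of no earlier answer to this or to the decision problem.

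Here is an outline of the paper. Section \ref{sec:vector} contains two lemmas about small sub-coalgebras of the coordinate algebra of a vector group. Used as coefficients, these sub-coalgebras allow us to kill one Frobenius power of a class in $H^1$ while keeping all the others. In Section \ref{sec:rules}, we attach algebraic groups to a finite system of linear rules in two variables. Propositions \ref{coker} and \ref{kernel} locate the cokernel and the kernel of the system in the cohomology of these groups, and Proposition \ref{connect} passes from disconnected to connected groups.

Section \ref{sec:phantom} settles the detection problem. Theorem \ref{undetected} gives an explicit connected unipotent group $U$ of dimension $10$ and a non-zero class in $H^4(U,k)$ which vanishes on every finite subgroup scheme, on the discrete group $U(k)$, and on every $U$-torsor over a proper scheme. This class is killed by Frobenius and yet is infinitely divisible by Frobenius.

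Section \ref{sec:machines} settles the decision problem. In Theorem \ref{word}, we obtain a connected unipotent group of nilpotence class $2$ and a sequence of monomial $5$-cocycles among which the coboundaries cannot be recognized by any algorithm. In Theorem \ref{vanishing}, we obtain a group $G$ whose identity component is a vector group, and modules $M,N$, such that no algorithm decides from $n$ whether $H^2(G,M\otimes N^{(n)})$ vanishes. The source of undecidability is Minsky's counter machines \cite{Min}, which Kharlampovich \cite{Kh} used for the word problem in discrete solvable groups. In our setting, the counters are exponents of Frobenius twists.

We work over an algebraically closed field $k$ of characteristic $p>0$. Linear algebraic groups are smooth and affine, but need not be connected. All those which we construct are defined over $\bF_p$. Modules are rational, and $H^*(G,M)$ is the cohomology of the Hochschild complex $M\otimes k[G]^{\otimes *}$. We refer to \cite[I.3--I.6]{J} for the tensor identity, Shapiro's lemma, and the Lyndon--Hochschild--Serre spectral sequence. The algebra $H^*(G,k)$ is graded commutative, with $H^1(G,k)=\operatorname{Hom}(G,\bG_a)$. We write $\bN=\{0,1,2,\ldots\}$.

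\section{Sub-coalgebras for vector groups}
\label{sec:vector}

Let $A\simeq\bG_a^m$ be a vector group with a chosen system of additive coordinates. A \emph{digit} is a function $t^{p^i}\in k[A]$, where $t$ is a coordinate and $i\geq 0$. Every monomial $\mu$ is uniquely a product of digits in which no digit occurs more than $p-1$ times. A \emph{part} of $\mu$ is a monomial obtained by deleting some (possibly none or all) of these factors. By Lucas's congruence for binomial coefficients,
$$\Delta(\mu)\ =\ \sum_{\mu'} c_{\mu,\mu'}\ \mu'\otimes(\mu/\mu'),$$
where $\mu'$ runs over the parts of $\mu$ and each $c_{\mu,\mu'}$ is non-zero. Thus the submodule generated by a monomial is spanned by its parts. For $\bG_a$, this description is given in \cite{F18}, where sub-coalgebras of $k[\bG_a]$ are used to filter rational modules.

\begin{defn}
\label{CE}
Let $E$ be a set of digits belonging to distinct coordinates. We denote by $C(E)\subset k[A]$ the span of all products of distinct elements of $E$, including the empty product $1$. This is a finite dimensional sub-coalgebra, hence an $A$-submodule, of $k[A]$.
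\end{defn}

We shall need the invariants of the quotient by such a sub-coalgebra.

\begin{lemma}
\label{socle}
The space $(k[A]/C(E))^A$ has a basis consisting of the images of the digits not in $E$ together with, if $p$ is odd, the images of the squares $\epsilon^2$ for $\epsilon\in E$.
\end{lemma}

\begin{proof}
The image of $f\in k[A]$ is invariant if and only if $\Delta(f)-f\otimes 1\in C(E)\otimes k[A]$. Distinct pairs $(\mu,\mu')$ give distinct tensors $\mu'\otimes(\mu/\mu')$, and $C(E)$ is spanned by monomials. The condition therefore says that every proper part of every monomial of $f$ lies in $C(E)$.

The listed monomials have this property. Conversely, suppose that $\mu\notin C(E)$ has this property and is not a digit. Each digit of $\mu$ is then a proper part, and so lies in $E$. Since $\mu\notin C(E)$, some $\epsilon\in E$ occurs twice. Hence $p$ is odd and $\epsilon^2$ is a part of $\mu$ not lying in $C(E)$. This forces $\mu=\epsilon^2$.
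\end{proof}

Now consider a semi-direct product $G=A\rtimes H$, where the action of $H$ on $A$ need not be linear. The group $G$ acts on $A=G/H$, and on $k[A]$ by $(gf)(v)=f(g^{-1}v)$. An $H$-invariant additive function $f\in k[A]$ extends to a homomorphism $G\to\bG_a$ which is trivial on $H$, and
$$gf\ =\ f-f(g)\cdot 1 .$$
The next lemma is our means of proving that a cup product with such an $f$ is non-zero.

\begin{lemma}
\label{shift}
Let $C\subset k[A]$ be a $G$-submodule containing $1$, and let $N$ be a $G$-module on which $A$ acts trivially. For each $n\geq 0$, the connecting homomorphism $\delta$ fits into an exact sequence
$$0\to H^n(G,(k[A]/C)\otimes N)\xrightarrow{\ \delta\ } H^{n+1}(G,C\otimes N)\to H^{n+1}(H,N)\to 0 .$$
If $f$ is an $H$-invariant additive function with image $\ol f\in(k[A]/C)^G$, and if $\eta\in H^n(G,N)$, then $\delta(\ol f\cup\eta)$ is, up to sign, the image of $f\cup\eta\in H^{n+1}(G,N)$ under $N=1\otimes N\subset C\otimes N$.
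\end{lemma}

\begin{proof}
Induction from $H$ to $G$ is exact, and $k[A]\otimes N\simeq\operatorname{ind}_H^G N$ by the tensor identity. Shapiro's lemma gives $H^*(G,k[A]\otimes N)\simeq H^*(H,N)$. The composition
$$H^*(G,N)\to H^*(G,C\otimes N)\to H^*(G,k[A]\otimes N)\simeq H^*(H,N)$$
is restriction, which is surjective because inflation is a section. So the second arrow is surjective in every degree, and the long exact sequence breaks up as asserted. The last statement follows from $gf-f=-f(g)\cdot 1$ and the compatibility of $\delta$ with cup products.
\end{proof}

\section{Algebraic groups attached to systems of rules}
\label{sec:rules}

Fix a power $q$ of $p$. For a coordinate function $t$, we write $t_i=t^{q^i}$. If $t$ already has a subscript, we write for instance $e_{r,i}=e_r^{q^i}$. When $t$ is a homomorphism to $\bG_a$, the symbol $t_i$ also denotes the corresponding class in $H^1$. Juxtaposition of cohomology classes means cup product.

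\begin{defn}
\label{classtwo}
Let $V$ and $Z$ be vector groups with chosen coordinates; we call those of $V$ \emph{variables}. Suppose given, for each coordinate $z$ of $Z$, a \emph{relation}
$$\beta_z\ =\ \sum c\ t_l\otimes t'_m ,$$
a finite sum in which $t,t'$ are variables and the coefficients $c$ lie in $\bF_p$. The $\beta_z$ are the components of a bi-additive map $\beta:V\times V\to Z$. The \emph{group with these variables and relations} is $V\times Z$ with the product
$$(v,z)(v',z')\ =\ (v+v',\ z+z'+\beta(v,v')).$$
\end{defn}

This group is connected and unipotent, of nilpotence class at most $2$. The coboundary of the $1$-cochain $z_i$ is $-\beta_z^{q^i}$. Consequently, its cohomology algebra satisfies
\begin{equation}
\label{relation}
\sum c\ t_{l+i}\,t'_{m+i}\ =\ 0\qquad\text{for all } i\geq 0 .
\end{equation}
Thus it is easy to force classes to vanish. For the following type of relations, we can also control which classes survive.

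\begin{defn}
\label{rules}
A \emph{system of rules} $\Pi$ consists of a finite set $\Sigma$ of \emph{states} and disjoint finite sets $R_x$, $R_y$ of \emph{$x$-rules} and \emph{$y$-rules}, with the following data. Let
$$W\ =\ \bigoplus_{s\in\Sigma}k[x,y]\cdot s ,$$
with $k$-basis the \emph{configurations} $[s,i,j]=x^iy^js$. Each rule $r$ is given a vector $\rho_r\in W$, whose coefficients lie in $\bF_p[x]$ if $r\in R_x$ and in $\bF_p[y]$ if $r\in R_y$. Each rule is declared to be either \emph{free} or \emph{pinned} at some $n_r\in\bN$.

An \emph{instance} is a triple $(r,i,j)$ with $r$ a rule and $i,j\in\bN$, subject to $i=n_r$ if $r$ is a pinned $x$-rule and to $j=n_r$ if $r$ is a pinned $y$-rule. Let $D=D_x\oplus D_y$ be the vector space with basis the instances, split according to the kind of rule. We define
$$L:D\to W,\qquad (r,i,j)\mapsto x^iy^j\rho_r .$$
We say that $\Pi$ is \emph{admissible} if $L$ is injective on $D_x$ and on $D_y$.
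\end{defn}

\begin{defn}
\label{GPi}
Let $\Sigma^+$ be obtained from $\Sigma$ by adding a new symbol $*_x$ if some $x$-rule is pinned, and another new symbol $*_y$ if some $y$-rule is pinned. Let $U_\Pi$ be the group with variables
$$\gamma_s\ \ (s\in\Sigma^+),\qquad a,\qquad b,\qquad e_r\ \ (r\text{ pinned}),$$
and with one central coordinate $z_r$ for each rule $r$, whose relation is
$$\beta_r=\begin{cases}
\sum_{s,l} c_{s,l}\,\gamma_s\otimes a_l+\gamma_{*_x}\otimes e_r & \text{if } r\in R_x,\ \ \rho_r=\sum_{s,l} c_{s,l}\,x^ls,\\[2pt]
\sum_{s,l} c_{s,l}\,\gamma_s\otimes b_l+\gamma_{*_y}\otimes e_r & \text{if } r\in R_y,\ \ \rho_r=\sum_{s,l} c_{s,l}\,y^ls.
\end{cases}$$
Here and below, terms involving $e_r$ are omitted when $r$ is free. We denote by $G_\Pi\subset U_\Pi$ the closed subgroup defined by $\gamma_s^q=\gamma_s$ for all $s\in\Sigma^+$.
\end{defn}

Let $A\subset G_\Pi$ be the vector group with coordinates $a$ and $e_r,z_r$ for $r\in R_x$. Let $B$ be the vector group with coordinates $b$ and $e_r,z_r$ for $r\in R_y$. Let $\Gamma\simeq\bF_q^{\Sigma^+}$ be the finite subgroup with coordinates $\gamma_s$. Then
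$$G_\Pi\ =\ (A\times B)\rtimes\Gamma .$$
Conjugation by $\gamma\in\Gamma$ adds $\beta_r(\gamma,v)$ to the coordinate $z_r$ of $v\in A\times B$ and leaves the coordinates $a,b,e_r$ unchanged. Both $A$ and $B$ are normal with complements, so $G_\Pi$ acts on $k[A]$ and on $k[B]$ as in Section \ref{sec:vector}. The subgroup $B$ acts trivially on $k[A]$, and $A$ acts trivially on $k[B]$.

The group $G_\Pi$ does not depend on the integers $n_r$. These enter through the $G_\Pi$-submodules
$$C_A=C(\{e_{r,n_r}: r\in R_x\text{ pinned}\})\subset k[A],\qquad
C_B=C(\{e_{r,n_r}: r\in R_y\text{ pinned}\})\subset k[B].$$
We set
$$M_\Pi=C_A\otimes C_B,\qquad N_A=k[A]/C_A,\qquad N_B=k[B]/C_B .$$
Inside $(N_A)^A$, let $X_A$ be the span of the images of the $a_i$ and the $e_{r,i}$, let $Z_A$ be the span of the images of the $z_{r,i}$, and put $P_A=X_A\oplus Z_A$. We use the same symbols for these functions and their images. The only linear relations among the images are $e_{r,n_r}=0$. Define $P_B=X_B\oplus Z_B$ in the same way.

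We identify $D$ with a subspace of $P_A\otimes P_B$ by sending $(r,i,j)$ to $z_{r,i}\otimes b_j$ if $r\in R_x$, and to $a_i\otimes z_{r,j}$ if $r\in R_y$. For $w=\sum w_{s,i,j}[s,i,j]\in W$ and $\gamma\in\Gamma$, we put
$$w(\gamma)\ =\ \sum w_{s,i,j}\,\gamma_s\cdot a_i\otimes b_j\ \in\ X_A\otimes X_B .$$
The following lemma recovers $L$ from the action of $\Gamma$.

\begin{lemma}
\label{key}
Let $\Pi$ be admissible. Then $P_A^\Gamma=X_A$ and $P_B^\Gamma=X_B$. Moreover, for $w\in W$ and $\phi\in P_A\otimes P_B$, the following are equivalent.
\begin{enumerate}
\item $\phi-\gamma\phi=w(\gamma)$ for all $\gamma\in\Gamma$.
\item $\phi\in\psi+X_A\otimes X_B$ for some $\psi\in D$ with $L\psi=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\gamma_s$, $s\in\Sigma^+$, are linearly independent on $\Gamma$; let $\Lambda$ be their span. The group $\Gamma$ fixes $X_A$. For $z\in Z_A$, the function $\gamma\mapsto z-\gamma z$ is an element $\theta_A(z)$ of $\Lambda\otimes X_A$. Indeed, since $\gamma_s^q=\gamma_s$,
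\begin{equation}
\label{theta}
\theta_A(z_{r,i})\ =\ \sum_{s,l}c_{s,l}\,\gamma_s\otimes a_{l+i}\ +\ \gamma_{*_x}\otimes e_{r,i}.
\end{equation}
Let $Z_A'\subset Z_A$ be spanned by those $z_{r,i}$ for which $r$ is free or $i=n_r$. By (\ref{theta}), $Z_A'$ is the kernel of the $\gamma_{*_x}$-component of $\theta_A$. Furthermore, $\theta_A$ maps $Z_A'$ into the span of the $\gamma_s\otimes a_i$ with $s\in\Sigma$, and does so injectively because $L$ is injective on $D_x$. It follows that $\theta_A$ is injective, so that $P_A^\Gamma=X_A$. The same holds for $\theta_B$ and $Z_B'$.

That (2) implies (1) is immediate from (\ref{theta}) and its analogue for $B$. Assume (1), and write $\phi=\phi_{00}+\phi_{10}+\phi_{01}+\phi_{11}$ with summands in $X_A\otimes X_B$, $Z_A\otimes X_B$, $X_A\otimes Z_B$ and $Z_A\otimes Z_B$ respectively. The $X_A\otimes Z_B$-component of (1) reads $(\theta_A\otimes 1)\phi_{11}=0$. Hence $\phi_{11}=0$, and (1) becomes
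\begin{equation}
\label{linear}
(\theta_A\otimes 1)\phi_{10}+(1\otimes\theta_B)\phi_{01}\ =\ w\qquad\text{in }\Lambda\otimes X_A\otimes X_B .
\end{equation}
Only the first term can involve $\gamma_{*_x}$, so $\phi_{10}\in Z_A'\otimes X_B$. Likewise, $\phi_{01}\in X_A\otimes Z_B'$.

The second term of (\ref{linear}) and the right hand side now involve only the $b_j$ in the factor $X_B$. The component of $\phi_{10}$ along each basis vector $e_{r,j}$ of $X_B$ is therefore killed by $\theta_A$, and so is zero. Thus $\phi_{10}\in D_x$, and symmetrically $\phi_{01}\in D_y$. Equation (\ref{linear}) now says that $L(\phi_{10}+\phi_{01})=w$.
\end{proof}

We first locate the cokernel of $L$ in cohomology of degree $3$.

\begin{prop}
\label{coker}
Let $\Pi$ be admissible and let $q=p$. Define a linear map
$$\xi:W\to H^3(G_\Pi,k),\qquad [s,i,j]\mapsto\gamma_s\,a_i\,b_j .$$
If the image of $\xi(w)$ in $H^3(G_\Pi,M_\Pi)$ under $1\mapsto 1\otimes 1$ is zero, then $w\in\im L$.
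\end{prop}

\begin{proof}
Lemma \ref{shift}, applied first to $A$ and then to $B$, gives injections
$$H^1(G_\Pi,N_A\otimes N_B)\ \hookrightarrow\ H^2(G_\Pi,C_A\otimes N_B)\ \hookrightarrow\ H^3(G_\Pi,C_A\otimes C_B).$$
Their composition sends the class of the cocycle $\gamma\mapsto w(\gamma)$, inflated from $\Gamma$, to the image of $\pm\xi(w)$. By hypothesis, this cocycle is therefore of the form $g\mapsto\phi-g\phi$ for some $\phi\in N_A\otimes N_B$. It vanishes on $A\times B$, so $\phi\in(N_A)^A\otimes(N_B)^B$.

By Lemma \ref{socle}, $(N_A)^A$ is the direct sum of $P_A$ and, for odd $p$, the span of the $\Gamma$-invariant elements $e_{r,n_r}^2$. The same holds for $B$. We may thus project $\phi$ equivariantly to $P_A\otimes P_B$, and Lemma \ref{key} gives $w\in\im L$.
\end{proof}

The kernel of $L$ appears in degree $2$. To separate it from the rest of the cohomology, we adjoin a finite group of order prime to $p$. Let $(\lambda,\mu,\tau)\in T=(\bF_q^\times)^3$ act on points of $G_\Pi$ by multiplying
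\begin{itemize}
\item each $\gamma_s$ by $\tau$;
\item the coordinates $a,e_r$ of $A$ by $\lambda$, and its coordinates $z_r$ by $\lambda\tau$;
\item the coordinates $b,e_r$ of $B$ by $\mu$, and its coordinates $z_r$ by $\mu\tau$.
\end{itemize}
This is an action by automorphisms, since the $\beta_r$ are $\bF_q$-bilinear. Put $G_\Pi^+=G_\Pi\rtimes T$, and let $\chi$ be its character $\lambda\mu\tau$. Being spanned by monomials, $C_A\subset k[A]$ and $C_B\subset k[B]$ are $G_\Pi^+$-submodules.

\begin{prop}
\label{kernel}
If $\Pi$ is admissible and $q>2$, then
$$H^2(G_\Pi^+,M_\Pi\otimes\chi)\ \simeq\ \ker L .$$
\end{prop}

\begin{proof}
Write $G_\Pi^+=A\rtimes H$ with $H=B\rtimes(\Gamma\rtimes T)$. The first factor of $T$ is central in $H$, has order prime to $p$, and acts on $C_B\otimes\chi$ through a non-trivial character. Hence $H^*(H,C_B\otimes\chi)=0$. Using the second factor of $T$, we find in the same way that $H^*(A\rtimes(\Gamma\rtimes T),N_A\otimes\chi)=0$. Two applications of Lemma \ref{shift} now give
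$$H^2(G_\Pi^+,C_A\otimes C_B\otimes\chi)\simeq H^1(G_\Pi^+,N_A\otimes C_B\otimes\chi)\simeq H^0(G_\Pi^+,N_A\otimes N_B\otimes\chi).$$
The last space consists of the $\Gamma$-invariant elements of $(N_A)^A\otimes(N_B)^B$ of $T$-weight $\chi^{-1}$.

Consider the basis of $(N_A)^A$ given by Lemma \ref{socle}. The element $(\lambda,1,1)$ acts on a digit $t^{p^i}$ by $\lambda^{-p^i}$ and on $e_{r,n_r}^2$ by $\lambda^{-2}$. We have $p^i\equiv 1\pmod{q-1}$ exactly when $p^i$ is a power of $q$, and $2\not\equiv 1\pmod{q-1}$. So the subspace of weight $\lambda^{-1}$ is $P_A$. Similarly, the subspace of $(N_B)^B$ of weight $\mu^{-1}$ is $P_B$.

By Lemma \ref{key} with $w=0$,
$$(P_A\otimes P_B)^\Gamma\ =\ (X_A\otimes X_B)\oplus\ker L .$$
The element $(1,1,\tau)$ acts trivially on the first summand and by $\tau^{-1}$ on the second. Hence the subspace of weight $\chi^{-1}$ is $\ker L$.
\end{proof}

The equations $\gamma_s^q=\gamma_s$ are what allow a single state to interact with all Frobenius twists of $a$ and $b$. On a connected group, no non-zero class in $H^1$ satisfies such an equation. We can, however, impose it on a class of degree $2$.

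\begin{prop}
\label{connect}
Let $q=p$, let $U'$ be a group as in Definition \ref{classtwo} whose variables include the $\gamma_s$, $s\in\Sigma^+$, and let $K\subset U'$ be the subgroup defined by $\gamma_s^p=\gamma_s$ for all $s\in\Sigma^+$. Let $U$ be obtained from $U'$ by adding a variable $u$ and, for each $s\in\Sigma$, a central coordinate with relation
$$u_1\otimes\gamma_{s,1}-u_0\otimes\gamma_{s,0}.$$
\begin{enumerate}
\item For $s\in\Sigma$, the class $Q_s=u_i\gamma_{s,i}\in H^2(U,k)$ does not depend on $i$.
\item If $\eta\in H^n(U',k)$ has non-zero restriction to $K$, then the product of $u_0$ with the inflation of $\eta$ is non-zero in $H^{n+1}(U,k)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) is a case of (\ref{relation}). The new relations vanish when $u$ and the $\gamma_s$ take values in $\bF_p$. The locus where this holds and where the new central coordinates are zero is therefore a subgroup $\bF_p\times K\subset U$. The product in (2) restricts on this subgroup to the external product of a generator of $H^1(\bF_p,k)$ with $\eta|_K$. This is non-zero by the K\"unneth formula.
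\end{proof}

\section{Classes which vanish on all finite subgroup schemes}
\label{sec:phantom}

In this section $q=p$. For any affine group scheme $G$, the $p$-th power map on $k[G]^{\otimes n}$ commutes with the Hochschild differential and with cup products. It induces a natural $p$-semilinear ring endomorphism $F$ of $H^*(G,k)$, with $F(t_i)=t_{i+1}$. If $G$ and a class are defined over $\bF_p$, then applying $F$ to that class is the same as pulling it back along the Frobenius endomorphism of $G$.

We begin by observing that neither of the two familiar families of finite subgroup schemes suffices by itself.

\begin{ex}
\label{easy}
Take two variables $u,\gamma$ and the relation $u_1\otimes\gamma_1-u_0\otimes\gamma_0$. The class $u_0\gamma_0$ is non-zero on the subgroup $\bF_p\times\bF_p$. It equals $u_r\gamma_r$ for each $r$, and so vanishes on every Frobenius kernel.

Take instead the relation $u_1\otimes\gamma_1$. Now $u_0\gamma_0$ is non-zero on the subgroup scheme $\bG_{a(1)}\times\bG_{a(1)}$. It is killed by $F$, and so vanishes on every finite group of points, on whose cohomology $F$ is bijective.
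\end{ex}

A class which combines the features of these two examples is missed by all finite subgroup schemes.

\begin{defn}
A class $\zeta\in H^n(G,k)$ is a \emph{phantom} if $F(\zeta)=0$ and $\zeta$ lies in the image of $F^m$ for every $m\geq 0$.
\end{defn}

\begin{prop}
\label{phantom}
A phantom class $\zeta\in H^n(G,k)$ has image zero in
\begin{enumerate}
\item $H^n(S,k)$, for every homomorphism $S\to G$ from a finite group scheme;
\item $H^n(G(k),k)$, the cohomology of the discrete group $G(k)$;
\item $H^n(X,\cO_X)$, for every Zariski locally trivial $G$-torsor over a proper $k$-scheme $X$.
\end{enumerate}
\end{prop}

\begin{proof}
The map in (3) is defined using transition functions $g_{\alpha\beta}$ on an affine open cover. It sends a Hochschild cochain $f$ to the \v Cech cochain $f(g_{\alpha_0\alpha_1},\ldots,g_{\alpha_{n-1}\alpha_n})$. In each of the three cases, the $p$-th power map on cochains defines an operator $F$ on the target $Y$, and the map $H^n(G,k)\to Y$ commutes with $F$.

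In case (2), $F$ is bijective on $Y$ because $k$ is perfect. In cases (1) and (3), $Y$ is finite dimensional. The subspaces $F^m(Y)$ then stabilize to a subspace $Y'$ on which $F$ is surjective, hence injective. The image of $\zeta$ lies in $Y'$ and is killed by $F$, so it is zero.
\end{proof}

The following theorem shows that non-zero phantoms exist.

\begin{thm}
\label{undetected}
Let $U$ be the connected unipotent group of dimension $10$ with the five variables $u,\gamma,\gamma',a,b$ and the five relations
$$\gamma\otimes a^p-\gamma'\otimes a,\qquad \gamma\otimes b-\gamma'\otimes b^{p^2},\qquad a\otimes b,$$
$$u^p\otimes\gamma^p-u\otimes\gamma,\qquad u^p\otimes(\gamma')^p-u\otimes\gamma' .$$
Then the cocycle
$$(g_1,g_2,g_3,g_4)\ \mapsto\ u(g_1)\,\gamma(g_2)\,a(g_3)\,b(g_4)^p$$
represents a non-zero phantom class $\zeta\in H^4(U,k)$. In particular, $\zeta$ vanishes on every finite subgroup scheme of $U$ and on $U(k)$, and it is killed by the Frobenius endomorphism of $U$.
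\end{thm}

\begin{proof}
We first show that $\zeta$ is a phantom. By the last two relations, the classes $Q=u_i\gamma_i$ and $Q'=u_i\gamma_i'$ do not depend on $i$. They are central in $H^*(U,k)$ and fixed by $F$. Multiplying (\ref{relation}) for the first two relations by $u_i$, we obtain
$$Qa_{i+1}=Q'a_i,\qquad Qb_i=Q'b_{i+2}\qquad(i\geq 0).$$
Hence $Qa_ib_j=Q'a_ib_{j+2}=Qa_{i+1}b_{j+2}$ for all $i,j\geq 0$. The third relation gives $a_0b_0=0$. Since $\zeta=Qa_0b_1$, we conclude that
$$F(\zeta)=Qa_1b_2=Qa_0b_0=0,\qquad \zeta=Qa_mb_{2m+1}=F^m(Qa_0b_{m+1}).$$

To prove that $\zeta\neq 0$, consider the system $\Pi$ with two states $s,s'$, one free $x$-rule with vector $xs-s'$, and one free $y$-rule with vector $s-y^2s'$. It is admissible, and $M_\Pi=k$. Write $\gamma=\gamma_s$ and $\gamma'=\gamma_{s'}$. Let $U'$ be obtained from $U_\Pi$ by adding a central coordinate $h$ with relation $a\otimes b$. Then $U$ arises from $U'$ as in Proposition \ref{connect}, and the subgroup $K$ of that proposition is a central extension
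\begin{equation}
\label{central}
1\to\bG_a\to K\to G_\Pi\to 1 .
\end{equation}
By Proposition \ref{connect}(2), it suffices to show that $\xi([s,0,1])$ inflates to a non-zero class of $H^3(K,k)$.

Let $\pi=(a,b):G_\Pi\to V=\bG_a^2$. This homomorphism has a section $\sigma$, obtained by setting all other coordinates equal to zero. The extension (\ref{central}) is the pull-back along $\pi$ of the Heisenberg extension of $V$ with relation $a\otimes b$. Thus $\pi$ induces a map of Lyndon--Hochschild--Serre spectral sequences
$${}'E_2^{i,j}=H^i(V,k)\otimes H^j(\bG_a,k)\ \longrightarrow\ E_2^{i,j}=H^i(G_\Pi,k)\otimes H^j(\bG_a,k).$$
This map is bijective in bidegree $(0,2)$, and it is injective in bidegree $(2,1)$ because of $\sigma$. Therefore ${}'E_3^{0,2}\to E_3^{0,2}$ is bijective. It follows that every element of $d_3(E_3^{0,2})\subset E_3^{3,0}$ is represented by a class in $\pi^*H^3(V,k)$.

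Next, $H^1(\bG_a,k)$ has basis $h_0,h_1,\ldots$, and $d_2(h_i)=\pm a_ib_i$. So $d_2(E_2^{1,1})$ is the sum of the spaces $H^1(G_\Pi,k)\,a_ib_i$. A homomorphism $G_\Pi\to\bG_a$ restricts to $\Gamma$-invariant additive functions on $A$ and on $B$. The first assertion of Lemma \ref{key} then shows that $H^1(G_\Pi,k)$ is spanned by $\gamma,\gamma'$ and the $a_j,b_j$. Combining these facts, we find that the kernel of $H^3(G_\Pi,k)\to H^3(K,k)$ is contained in
$$\xi(W_0)+\pi^*H^3(V,k),$$
where $W_0\subset W$ is spanned by the configurations $[s,i,i]$ and $[s',i,i]$.

Suppose now that $\xi([s,0,1])=\xi(w)+\pi^*\kappa$ with $w\in W_0$. Since $\sigma^*$ kills $\gamma$ and $\gamma'$, applying $\sigma^*$ gives $\kappa=0$. By Proposition \ref{coker},
\begin{equation}
\label{absurd}
[s,0,1]-w\ \in\ \im L .
\end{equation}
Give $[s,i,j]$ the degree $j-2i$, and give $[s',i,j]$ the degree $j-2i-2$. The image of $L$ is spanned by the vectors $[s,i+1,j]-[s',i,j]$ and $[s,i,j]-[s',i,j+2]$, each a difference of two configurations of equal degree. The configurations spanning $W_0$ have degree at most $0$. So the linear form equal to $1$ on configurations of degree $1$, and to $0$ on all others, vanishes on $\im L+W_0$. It takes the value $1$ on $[s,0,1]$, contradicting (\ref{absurd}).

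The final assertions follow from Proposition \ref{phantom}.
\end{proof}

\begin{remark}
Since $U$ is an iterated extension of copies of $\bG_a$, every $U$-torsor is Zariski locally trivial. Thus $\zeta$ vanishes on all $U$-torsors over proper $k$-schemes. We also have $\zeta^2=(Qa_0b_1)(Qa_1b_3)=0$, because $a_1b_1=0$. The theorem therefore says nothing about detection modulo nilpotents, in the sense of \cite{SFB}.
\end{remark}

\section{Counter machines and undecidability}
\label{sec:machines}

A \emph{counter machine} has finitely many states and finitely many counters with values in $\bN$. Each state $s$ is either halting or carries one instruction concerning one counter. The instruction has one of two forms:
\begin{itemize}
\item add $1$ to the counter and go to the state $s'$;
\item if the counter is positive, subtract $1$ from it and go to $s'$; otherwise go to $s''$.
\end{itemize}
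We use the following classical fact \cite[Chapters 11 and 14]{Min}. There is a counter machine with an initial state for which the set of $m$ such that it halts, when started with $m$ in the first counter and $0$ in the others, is not recursive.

For a machine with two counters and state set $\Sigma$, we regard $[s,i,j]\in W$ as the configuration with state $s$ and counter values $i,j$. Let $\nu:W\to W$ be the linear map which sends a configuration to its successor, or to $0$ if its state is halting. The \emph{trajectory} of a configuration $c$ is the set of non-zero $\nu^m(c)$, $m\geq 0$. We say that $c$ \emph{halts} if $\nu^m(c)=0$ for some $m$, and that $c$ is \emph{periodic} if $\nu^m(c)=c$ for some $m>0$.

\begin{defn}
\label{machine-rules}
The system of rules of a two-counter machine is defined as follows.
\begin{enumerate}
\item A halting state $s$ gives a free $x$-rule with vector $s$.
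\item An addition to the first counter gives a free $x$-rule with vector $s-xs'$.
\item A conditional subtraction from the first counter gives a free $x$-rule with vector $xs-s'$, and an $x$-rule pinned at $0$ with vector $s-s''$.
\item Instructions for the second counter give $y$-rules in the same way, with $y$ in place of $x$.
\end{enumerate}
\end{defn}

The instances of these rules correspond bijectively to the configurations, in such a way that $D=W$ and $L=1-\nu$. The kernel and cokernel of $L$ are then easy to interpret.

\begin{lemma}
\label{dynamics}
For the system of rules of a two-counter machine, the following hold.
\begin{enumerate}
\item If no configuration is periodic, then $L$ is injective.
\item A configuration which halts lies in $\im L$.
\item Configurations which do not halt and have pairwise disjoint trajectories are linearly independent modulo $\im L$.
\end{enumerate}
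\end{lemma}

\begin{proof}
If $w=\nu(w)\neq 0$, then each element of the finite support of $w$ is the successor of an element of that support. So $\nu$ permutes the support, whose elements are therefore periodic. This proves (1). If $\nu^m(c)=0$, then $c=L(c+\nu c+\cdots+\nu^{m-1}c)$, which proves (2).

If $c$ does not halt, let $\ell_c$ be the linear form equal to $1$ on the configurations whose trajectories meet that of $c$, and to $0$ on all others. Then $\ell_c\circ\nu=\ell_c$, so $\ell_c$ vanishes on $\im L$. For a family as in (3), these forms are dual to the given configurations.
\end{proof}

We need a machine with no periodic configuration at all, reachable or not. We obtain one by adding a clock to the prime power encoding of Minsky \cite{Min} and Conway \cite{Con}.

\begin{lemma}
\label{machine}
There is a two-counter machine with no periodic configuration and with a state $s_0$ such that:
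\begin{enumerate}
\item the set $\mathcal S=\{n\in\bN:[s_0,n,0]\text{ halts}\}$ is not recursive;
\item the instruction of $s_0$ concerns the second counter, and no instruction leads to $s_0$;
\item for each $n$, the configurations $[s_0,n,j]$, $j\geq 0$, have pairwise disjoint trajectories, and those with $j>0$ do not halt.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a counter machine having a non-recursive halting set; it has at least two states. Choose distinct primes: $\pi_\sigma$ for each state $\sigma$, $l_c$ for each counter $c=1,2,\ldots$, and one more prime $l_0$. Let $d$ be their product.

Define a partial function $g$ on $\bN$ as follows. Its domain consists of those $n$ which are divisible by exactly one $\pi_\sigma$, with this $\sigma$ not halting. For such $n$, set
$$g(n)\ =\ \frac{l_0\,n}{\pi_\sigma}\cdot
\begin{cases}
\pi_{\sigma'}\,l_c & \text{if $\sigma$ adds to the counter $c$,}\\
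\pi_{\sigma'}/l_c & \text{if $\sigma$ subtracts from $c$ and } l_c\mid n,\\
\pi_{\sigma''} & \text{if $\sigma$ subtracts from $c$ and } l_c\nmid n.
\end{cases}$$
If $\sigma_0$ is the initial state, the iteration of $g$ from $\pi_{\sigma_0}l_1^m$ terminates exactly when the machine halts on $m$. Each application of $g$ raises the $l_0$-adic valuation, so the iterates of any $n$ are distinct. Whether $g(n)$ is defined, and the ratio $g(n)/n$, depend only on $n$ modulo $d$. Hence, for each residue $0\leq r<d$ in the domain, there are $\alpha_r,\alpha_r'\in\bN$ with $g(dj+r)=\alpha_rj+\alpha_r'$ for all $j\geq 0$.

We now iterate $g$ using two counters. The \emph{division loop} has states $v_0,\ldots,v_d$. For $r<d$, the state $v_r$ subtracts $1$ from the first counter and goes to $v_{r+1}$ if this is possible, and otherwise goes to a state $m_r$. The state $v_d$ adds $1$ to the second counter and goes to $v_0$. The state $m_r$ is halting if $g(r)$ is undefined. Otherwise it begins a \emph{multiplication loop}: if the second counter is positive, subtract $1$ from it, add $\alpha_r$ to the first counter and return to $m_r$; if not, add $\alpha_r'$ to the first counter and go to $v_0$. These additions are carried out by chains of new states.

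Started at $[v_0,n,0]$, this machine reaches $[v_0,g(n),0]$ if $g(n)$ is defined, and halts otherwise. No computation stays forever in the division loop, where the first counter decreases, or in a multiplication loop, where the second decreases. A computation which does not halt therefore leaves a multiplication loop and arrives at some $[v_0,n,0]$. It then visits the infinitely many distinct configurations $[v_0,g^i(n),0]$. So no configuration is periodic.

Finally, add two states $s_0$ and $s_\infty$. The state $s_0$ subtracts $1$ from the second counter and goes to $s_\infty$ if this is possible, and otherwise goes to $v_0$. The state $s_\infty$ adds $1$ to the first counter and returns to $s_\infty$. This creates no periodic configuration, and (1) and (2) hold. For $j>0$, the trajectory of $[s_0,n,j]$ consists of itself and the $[s_\infty,n+i,j-1]$ with $i\geq 0$. This gives (3).
\end{proof}

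For the remainder of the paper, $\Pi$ is the system of rules of the machine of Lemma \ref{machine}. By Lemma \ref{dynamics}, the map $L$ is injective, so $\Pi$ is admissible. By the same lemma, $[s_0,n,0]\in\im L$ if and only if $n\in\mathcal S$.

Our first undecidability theorem concerns connected groups and trivial coefficients.

\begin{thm}
\label{word}
For every prime $p$, there exist a connected unipotent group $U$ of nilpotence class $2$ and classes $\omega\in H^4(U,k)$ and $a\in H^1(U,k)$, all defined over $\bF_p$, such that
$$\{n\in\bN:\ \omega\cup F^n(a)=0\ \text{ in }H^5(U,k)\}$$
is not recursive. In particular, no algorithm decides whether a polynomial $5$-cocycle on $U$ with coefficients in $\bF_p$ is a coboundary.
\end{thm}

\begin{proof}
Take $q=p$. Let $U'$ be obtained from $U_\Pi$ by adding a variable $o$ and, for each pinned rule $r$, a central coordinate $h_r$ with relation $e_r\otimes o$. Let $U$ and $K$ be attached to $U'$ as in Proposition \ref{connect}. Define a linear map
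$$\eta:W\to H^5(U,k),\qquad [s,i,j]\mapsto Q_s\,a_i\,b_j\,o_0 .$$
We claim that $\ker\eta=\im L$. The theorem follows from this claim with $\omega=Q_{s_0}b_0o_0$, since $\omega\,a_n=\eta([s_0,n,0])$ then vanishes exactly for $n\in\mathcal S$.

Let $(r,i,j)$ be an instance of an $x$-rule. By (\ref{relation}),
$$\sum_{s,l}c_{s,l}\,\gamma_{s,i}\,a_{l+i}\ +\ \gamma_{*_x,i}\,e_{r,i}\ =\ 0 .$$
Multiply on the left by $u_i$ and on the right by $b_jo_0$. By Proposition \ref{connect}(1), the sum becomes $\eta(x^iy^j\rho_r)$. The other term is absent if $r$ is free. If $r$ is pinned, then $i=0$, and that term becomes zero because $e_{r,0}o_0=0$. The same argument, with graded commutativity, applies to $y$-rules. Thus $\im L\subset\ker\eta$.

Conversely, suppose that $\eta(w)=0$. We have $K=O\rtimes G_\Pi$, where $O$ is the vector group with coordinates $o$ and $h_r$. Here $g\in G_\Pi$ acts linearly on $O$, fixing the coordinate $o$ and adding $e_r(g)\,o$ to the coordinate $h_r$. Inflate $\xi(w)$ to $K$. By Proposition \ref{connect}(2), $o\cup\xi(w)=0$ in $H^4(K,k)$. Lemma \ref{shift}, applied to $O$ with $C=N=k$, shows that
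$$\ol o\cup\xi(w)=0\qquad\text{in }H^3(K,k[O]/k).$$
Restrict this equation to $G_\Pi$. As a $G_\Pi$-module, $k[O]/k$ projects onto the space $O^*$ of linear forms, on which $g\,o=o$ and $g\,h_r=h_r-e_r(g)\,o$. All pins of $\Pi$ are at $0$, so each $e_r$ lies in $C_A$ or $C_B$, where $g\,e_r=e_r-e_r(g)\cdot 1$. Hence there is a $G_\Pi$-homomorphism $O^*\to M_\Pi$ sending $o$ to $1\otimes 1$, and sending $h_r$ to $e_r\otimes 1$ if $r\in R_x$ and to $1\otimes e_r$ if $r\in R_y$. Applying it, we find that the image of $\xi(w)$ in $H^3(G_\Pi,M_\Pi)$ is zero. By Proposition \ref{coker}, $w\in\im L$.
\end{proof}

One consequence is that filtering the Hochschild complex by degree gives no effective approximation to cohomology.

\begin{cor}
For the group $U$ of Theorem \ref{word}, there is no recursive function $f$ such that every $5$-coboundary of polynomial degree at most $d$ is the coboundary of a cochain of polynomial degree at most $f(d)$.
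\end{cor}

\begin{proof}
The class $\omega\cup F^n(a)$ is represented by a monomial of degree $p^n+4$. Given such an $f$, its vanishing would be equivalent to the solvability of a finite linear system with coefficients in $\bF_p$, computable from $n$.
\end{proof}

We conclude by showing that even the vanishing of a whole cohomology group cannot be decided, already in degree $2$. As usual, $N^{(n)}$ denotes the $n$-th Frobenius twist of a module $N$, obtained by raising its matrix coefficients to the power $p^n$.

\begin{thm}
\label{vanishing}
Let $m=1$ if $p$ is odd, and let $m=2$ if $p=2$. There exist a solvable linear algebraic group $G$ whose identity component is a vector group, a finite dimensional $G$-module $M$, and a two dimensional $G$-module $N$, such that for all $n\geq 0$
$$\dim H^2(G,M\otimes N^{(mn)})\ =\ \begin{cases}1&\text{if } n\in\mathcal S,\\ 0&\text{if } n\notin\mathcal S.\end{cases}$$
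In particular, the set of $n$ such that $H^2(G,M\otimes N^{(n)})\neq 0$ is not recursive.
\end{thm}

\begin{proof}
Take $q=p^m$, so that $q>2$. Let $\Pi_n$ be obtained from $\Pi$ by adding one $x$-rule $r_0$, with vector $s_0$, pinned at $n$. The linear map of this system is
$$L_n:D\oplus k[y]\to W,\qquad(\psi,f)\mapsto L\psi+x^nf(y)\,s_0 .$$
By Lemma \ref{machine}(2), no $x$-rule of $\Pi$ involves $s_0$. Hence $\Pi_n$ is admissible.

Since $L$ is injective, $\ker L_n$ is the space of linear relations modulo $\im L$ among the configurations $[s_0,n,j]$, $j\geq 0$. By Lemmas \ref{dynamics} and \ref{machine}(3), this space has dimension $1$ if $n\in\mathcal S$, and is zero otherwise.

The group $G=G_{\Pi_n}^+$ does not depend on $n$. It is solvable, with identity component $A\times B$. Let $N\subset k[A]$ be the $G$-submodule spanned by $1$ and $e_{r_0}$. Let $M$ be the tensor product of $\chi$ with the $G$-modules spanned by $1$ and $e_r$, as $r$ runs over the pinned rules of $\Pi$. The span of $1$ and $e_{r_0}^{q^n}$ is isomorphic to $N^{(mn)}$, so multiplication of functions gives
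$$M\otimes N^{(mn)}\ \simeq\ M_{\Pi_n}\otimes\chi .$$
Proposition \ref{kernel} now identifies $H^2(G,M\otimes N^{(mn)})$ with $\ker L_n$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{vanishing} depends on the component group of $G$. We do not know whether the vanishing of $H^n(G,M)$ is decidable for connected $G$. Nor do we claim that the degrees $4$ and $5$ in Theorems \ref{undetected} and \ref{word} are the smallest possible.
\end{remark}

\end{document}
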